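# A convexity proof of the Holmer–Platte–Roudenko blow-up criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer, Platte and Roudenko found a sufficient condition for finite-time blow-up of positive-energy solutions of the 3d focusing cubic Schrödinger equation. We prove it, with the same constants, by one application of the Cauchy–Schwarz inequality and one convexity argument. After a bounded function is subtracted from the variance, what remains is concave and decreasing. This replaces the case analysis of a particle and a potential barrier used in earlier proofs, and it gives an explicit bound on the lifespan.

## 1. The theorem

Let $u\in C([0,T);H^1(\mathbb R^3))$ be the maximal forward solution of
$$i\partial_tu+\Delta u+|u|^2u=0,\qquad u(0)=u_0 .$$
We use the following standard facts [3, Chapters 4 and 6].

* The mass $M=\|u\|_2^2$ and the energy $E=\frac12\|\nabla u\|_2^2-\frac14\|u\|_4^4$ are conserved.
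* If $T<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T$. So finite-time blow-up means $T<\infty$.
* If $xu_0\in L^2$, the variance $V(t)=\|xu(t)\|_2^2$ is $C^2$ on $[0,T)$, and
$$V'=4\operatorname{Im}\int (x\cdot\nabla u)\,\bar u,\qquad V''=16E-2\|u\|_4^4 .\tag{1}$$

As in [6], we assume $E>0$ throughout. Put
$$C=\Big(\frac{2^2\,7^5\,\pi^2}{3^5\,5^2}\Big)^{1/14},\qquad g(\omega)=(1-\sqrt\omega)\sqrt{1+\frac2{\sqrt\omega}}\quad(\omega>0).$$
The function $g$ is smooth, has the sign of $1-\omega$, and satisfies $g(\omega)^2=2\omega^{-1/2}+\omega-3$. It is therefore the function defined piecewise in [6].

**Theorem 1** ([6, Theorem 1.5]). *Let $u_0\in H^1$, $xu_0\in L^2$ and $E>0$. If*
$$\frac{V'(0)}M<\frac{2\sqrt2\,(ME)^{1/6}}{C^{7/3}}\;g\Big(\frac{4C^{14/3}E^{2/3}}{M^{7/3}}\,V(0)\Big),\tag{2}$$
*then $u$ blows up in finite time.*

### Previous proofs

The proof in [6] has two parts.

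The first part is the sharp inequality
$$\|f\|_2\le C\,\|xf\|_2^{3/7}\|f\|_4^{4/7}.\tag{3}$$
It is proved there by rearrangement, a compactness argument, the Euler–Lagrange equation, and a minimisation over a family of candidate profiles. However, (3) is an inequality of Carlson–Levin type [7]. It is also a case of the moment–entropy inequalities, for which a short proof by Hölder's inequality is known; see Lutwak, Yang and Zhang [9]. We use that idea and claim no novelty for it.

The second part deduces blow-up from a differential inequality $V''\le F(V)$. Following Lushnikov [8], one views $V$ as a particle and compares its mechanical energy with the height of a potential barrier. This energy is not monotone, since its derivative is $V'(V''-F(V))$. The argument therefore splits into cases according to the initial position, velocity and energy, and the cases are then recombined into (2).

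In [6] this part is argued by mechanical analogy. Duyckaerts and Roudenko, who extended the theorem to other dimensions and powers, gave a detailed proof of the barrier criterion in three cases [4, Proposition 4.1]. Later criteria for related equations follow the same approach [1, 2, 11]. The simplest proof of Theorem 1 that I can assemble from the literature combines the Hölder argument with this barrier analysis.

### What is new

We remove the barrier analysis. The force $F$ is increasing, and the threshold in (2) is the initial velocity of a bounded solution $y$ of $y''=F(y)$. Hence the classical concavity argument of Vlasov–Petrishchev–Talanov, Zakharov and Glassey [14, 16, 5] applies to $V-y$. No mechanical energy, turning points or cases are needed. Comparison with a solution of an ODE is a classical tool [15]; the contribution here is to use it in place of the barrier argument.

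We also obtain two additions that are not in the statements of [6] or [4].

* **A lifespan bound.** Let $\varepsilon>0$ be $M$ times the difference between the two sides of (2). Then
$$T\le\frac{\max\{V(0),a\}}{\varepsilon},\qquad\text{where }\ a=\frac{M^{7/3}}{4C^{14/3}E^{2/3}}.\tag{4}$$
* **The borderline case.** Blow-up also occurs when equality holds in (2).

Section 2 contains the whole proof of Theorem 1 and of (4). Section 3 is supplementary. It treats the borderline case and derives the other blow-up criteria of [6] from the same lemma.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $a>0$. Let $G\in C^1(0,\infty)$ be positive on $(0,a)$ and negative on $(a,\infty)$, and suppose that $F=GG'$ is nondecreasing. Let $v\in C^2[0,T)$ be positive, and put $b=\max\{v(0),a\}$. Assume that*
$$v''\le F(v)\ \text{ whenever }v\le b,\qquad\text{and}\qquad \varepsilon:=G(v(0))-v'(0)>0 .$$
*Then $T\le b/\varepsilon$.*

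*Proof.* Let $y$ solve $y'=G(y)$ with $y(0)=v(0)$. It moves towards the equilibrium $a$ and cannot cross it. So it stays between $v(0)$ and $a$ and exists for all $t\ge0$. Moreover $y''=G'(y)G(y)=F(y)$.

Put $w=y-v$, so that $w(0)=0$ and $w'(0)=\varepsilon$. Let $[0,\tau)$ be the largest initial subinterval of $[0,T)$ on which $w'>0$. There $v\le y\le b$, so
$$w''\ge F(y)-F(v)\ge0,$$
and hence $w'\ge\varepsilon$. Continuity of $w'$ now forces $\tau=T$. Therefore
$$0<v(t)\le y(t)-\varepsilon t\le b-\varepsilon t\qquad(0\le t<T).\qquad\square$$

For $A,a>0$, the function
$$G(y)=\sqrt{2Aa}\;g(y/a)\qquad\text{has}\qquad F(y)=\tfrac12(G^2)'(y)=A\big(1-(a/y)^{3/2}\big),\tag{5}$$
so it satisfies the hypotheses of the lemma.

*Proof of Theorem 1.* For every $r>0$, the Cauchy–Schwarz inequality gives
$$r^2M-V\le\int(r^2-|x|^2)_+\,|u|^2\,dx\le\Big(\frac{32\pi r^7}{105}\Big)^{1/2}\|u\|_4^2,\tag{6}$$
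because $\int(r^2-|x|^2)_+^2\,dx=4\pi r^7(\frac13-\frac25+\frac17)$. Take $r^2=7V/(3M)$. With $a$ as in (4), we get
$$\|u\|_4^4\ge\frac{105}{32\pi}\Big(\frac{4V}3\Big)^2\Big(\frac{3M}{7V}\Big)^{7/2}=\frac{M^{7/2}}{C^7V^{3/2}}=8E\Big(\frac aV\Big)^{3/2}.\tag{7}$$
Define $G$ and $F$ by (5) with $A=16E$. Then (1) and (7) give $V''\le F(V)$. Since
$$\sqrt{32Ea}=2\sqrt2\,M(ME)^{1/6}C^{-7/3},$$
hypothesis (2) says exactly that $V'(0)<G(V(0))$. Lemma 2 gives (4), so $T<\infty$. $\square$

## 3. Supplements

Write $K=\|\nabla u\|_2^2$ and $L=\|u\|_4^4$, so that $K=2E+L/2$.

### 3.1. Sharpness of (3) and the borderline case

The bound $L\ge C^{-7}M^{7/2}V^{-3/2}$ in (7) does not use the equation, and it is (3). Equality in (6) holds exactly when $|u|^2$ is a multiple of $(r^2-|x|^2)_+$. Such a density has
$$\frac VM=r^2\,\frac{1/5-1/7}{1/3-1/5}=\frac37r^2,$$
which matches our choice of $r$. So $C$ is sharp and these are all the extremals. This recovers [6, Proposition 2.1].

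**Proposition 3.** *Theorem 1 remains true if equality holds in (2).*

*Proof.* The function $(r^2-|x|^2)_+^{1/2}$ is not in $H^1$, because $|x|^2/(r^2-|x|^2)$ is not integrable on $|x|<r$. Since $|u_0|\in H^1$, inequality (7) is strict at $t=0$. Thus $V''(0)<F(V(0))$.

The function $h=G(V)-V'$ therefore has $h(0)=0$ and $h'(0)=F(V(0))-V''(0)>0$. So $h(t_0)>0$ for small $t_0>0$, and Theorem 1 applies to $u(t_0)$. $\square$

### 3.2. Lushnikov's criterion

**Theorem 4** ([8]; [6, Theorem 1.4]). *Let $u_0\in H^1$, $xu_0\in L^2$ and $E>0$. Put $a_0=3M^2/(8E)$. If*
$$V'(0)<2\sqrt3\,M\,g(V(0)/a_0),$$
*then $T<\infty$.*

*Proof.* Integration by parts and (1) give $\int(x\cdot\nabla u)\bar u=-\frac32M+\frac i4V'$. By Cauchy–Schwarz, $\frac94M^2+\frac1{16}(V')^2\le VK$. Also $V''=24E-4K$ by (1). As in [8, 6], put $v=V^{5/4}$. Then
$$v''=\tfrac54V^{1/4}\Big(V''+\frac{(V')^2}{4V}\Big)\le30E\,v^{1/5}-\tfrac{45}4M^2v^{-3/5}=:F(v),$$
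and $F$ is increasing. The hypothesis says that $v'(0)<G(v(0))$, where
$$G(y)=\tfrac{5\sqrt3}2\,M\,y^{1/5}g(y^{4/5}/a_0).$$
This function has the sign of $a_0^{5/4}-y$, and
$$G(y)^2=\text{const}+50E\,y^{6/5}-\tfrac{225}4M^2y^{2/5}.$$
Hence $GG'=F$, and Lemma 2 applies. $\square$

### 3.3. Radial data of possibly infinite variance

Fix a smooth nondecreasing function $\psi$ on $[0,\infty)$ with
$$\psi(s)=s^2\ \ (s\le1),\qquad\psi(s)=2\ \ (s\ge2),\qquad\psi''\le2 .$$
For example, take $\psi'(s)=2s\chi(s)$ with a suitable nonincreasing cutoff $\chi$. The usual condition $\psi''\le2$ is not written in [6], but the local virial estimate there uses it. The remark at the end shows that it cannot simply be dropped.

Put $W(x)=R^2\psi(|x|/R)$ and $V_R=\int W|u|^2$. For $0<\delta<1$, set
$$C_\infty=\Big(\frac{2^{11}\pi^2}{3^2}\Big)^{1/14},\qquad a_\delta=\Big(\frac{1-\delta}{8+\delta}\Big)^{2/3}\frac{M^{7/3}}{C_\infty^{14/3}E^{2/3}} .$$

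**Theorem 5** ([6, Theorem 1.6]). *There is a constant $c_\psi\ge1$ with the following property. Let $u_0\in H^1$ be radial with $ME>1$, and let $0<\delta<1$. Suppose that $R^2\ge c_\psi M^2/\delta$, that $V_R(0)\le\frac12MR^2$, and that*
$$\frac{V_R'(0)}M<\frac{\sqrt6\,(8+\delta)^{1/6}(1-\delta)^{1/3}(ME)^{1/6}}{C_\infty^{7/3}}\;g\Big(\frac{V_R(0)}{a_\delta}\Big).\tag{8}$$
*Then $T<\infty$.*

*Proof.* The localisation is the standard one [10, 6]. For radial $H^1$ solutions, $V_R$ is $C^2$, and
$$V_R'=2\operatorname{Im}\int(\nabla W\cdot\nabla u)\bar u,\qquad V_R''=4\int\psi''\Big(\frac{|x|}R\Big)|\nabla u|^2-\int\Delta W\,|u|^4-\int\Delta^2W\,|u|^2 .$$
We have $\psi''\le2$, $\Delta W=6$ on $|x|\le R$, and $8K-6L=16E-2L$. So, for some $c=c(\psi)$,
$$V_R''\le16E-2L+c\Big(\int_{|x|>R}|u|^4+\frac M{R^2}\Big).$$
By Strauss's radial bound $|x|^2|u(x)|^2\le\sqrt{MK}$ [12] and by $1/M<E$, the bracket is at most
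$$\frac{M^2}{R^2}\big(\sqrt{KE}+E\big)\le\frac{3M^2}{R^2}(E+L).$$
Taking $c_\psi=\max\{1,2c\}$ and $A=(16+2\delta)E$, we obtain
$$V_R''\le A-2(1-\delta)L.\tag{9}$$

For $r\le R$ we have $r^2-W\le(r^2-|x|^2)_+$, so (6) holds with $V_R$ in place of $V$. Whenever $V_R\le\frac12MR^2$, we may take $r^2=2V_R/M$. This gives
$$L\ge\frac{105}{32\pi}\,\frac{M^{7/2}}{2^{7/2}V_R^{3/2}}=\frac{35}8\,\frac{M^{7/2}}{C_\infty^7V_R^{3/2}} .$$
Put $a=\frac32a_\delta$. Since $\frac{35}8>(\frac32)^{3/2}$, inequality (9) yields, at such times,
$$V_R''\le A\Big(1-\tfrac{35}8(a_\delta/V_R)^{3/2}\Big)\le A\Big(1-(a/V_R)^{3/2}\Big).$$
From $ME>1$ and $R\ge M$ we get $a\le\frac38M^3\le\frac12MR^2$. So the last inequality holds whenever $V_R\le\max\{V_R(0),a\}$.

Finally, $g$ is decreasing, because $2gg'=1-\omega^{-3/2}$ has the sign opposite to that of $g$. Hence (8) gives
$$V_R'(0)<\sqrt{3Aa_\delta}\;g\big(V_R(0)/a_\delta\big)\le\sqrt{2Aa}\;g\big(V_R(0)/a\big).$$
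Lemma 2 applies, with $G$ as in (5). $\square$

**Corollary 6** ([6, Corollary 1.7]). *There is an absolute constant $\eta>0$ such that $T<\infty$ whenever $u_0\in H^1$ is real and radial, $ME>1$, and*
$$\frac1M\int_{|x|\ge\eta^{1/2}M(ME)^{-1/3}}|u_0|^2\le\eta^2(ME)^{-2/3}.$$

*Proof.* Fix $\psi$, and take $\delta=\frac12$ and $R^2=2c_\psi M^2$. Since $W\le\min\{|x|^2,2R^2\}$, for small $\eta$ we have
$$V_R(0)\le(\eta+4c_\psi\eta^2)\,M^3(ME)^{-2/3}<a_{1/2}\le\tfrac12MR^2 .$$
So the right side of (8) is positive. The left side is zero because $u_0$ is real. $\square$

**Remark (some restriction on $\psi$ is necessary).** Drop the condition $\psi''\le2$, and choose $\psi$ with $\psi'\ge6$ on an interval $I\subset(1,2)$. Take smooth real radial functions $f_1$ and $f_2$, supported in $\{|x|\le\frac12\}$ and $\{|x|\in I\}$ respectively, with $\|f_1\|_2^2=\frac78$ and $\|f_2\|_2^2=\frac18$. Let
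$$u_0(x)=R^{-3/2}\big(f_1(x/R)+e^{-8i|x|}f_2(x/R)\big).$$
Then $M=1$, $V_R(0)\le\frac12R^2$ and $V_R'(0)\le-12R$. As $R\to\infty$, we have $K(0)\to8$ and $E\to4$. Since $g(\omega)\ge-\sqrt\omega$, the right side of (8) is at least $-\sqrt{27E}\,R$. So all the other hypotheses of Theorem 5 hold for large $R$.

On the other hand, Hölder's inequality and the Sobolev bound $\|u\|_6\le\frac12\|\nabla u\|_2$ [13] give $E\ge K/2-K^{3/2}/32$. The right side equals $6$ at $K=16$. So $K(t)$ never reaches $16$, and the solution is global.

## References

1. A. K. Arora and S. Roudenko, *On well-posedness and blow-up in the generalized Hartree equation*, arXiv:1910.01085.
2. L. Campos and M. Cardoso, *Blow up and scattering criteria above the threshold for the focusing inhomogeneous nonlinear Schrödinger equation*, arXiv:2001.11613.
3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
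4. T. Duyckaerts and S. Roudenko, *Going beyond the threshold: scattering and blow-up in the focusing NLS equation*, Comm. Math. Phys. 334 (2015), 1573–1615; arXiv:1409.4821.
5. R. T. Glassey, *On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations*, J. Math. Phys. 18 (1977), 1794–1797.
6. J. Holmer, R. Platte and S. Roudenko, *Blow-up criteria for the 3D cubic nonlinear Schrödinger equation*, Nonlinearity 23 (2010), 977–1030. Numbering follows arXiv:0911.3955.
7. V. I. Levin, *Exact constants in inequalities of the Carlson type*, Dokl. Akad. Nauk SSSR 59 (1948), 635–638.
8. P. M. Lushnikov, *Dynamic criterion for collapse*, JETP Lett. 62 (1995), 461–467.
9. E. Lutwak, D. Yang and G. Zhang, *Moment-entropy inequalities*, Ann. Probab. 32 (2004), 757–774; and *Moment-entropy inequalities for a random vector*, IEEE Trans. Inform. Theory 53 (2007), 1603–1607.
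10. T. Ogawa and Y. Tsutsumi, *Blow-up of $H^1$ solution for the nonlinear Schrödinger equation*, J. Differential Equations 92 (1991), 317–330.
11. A. D. Rodriguez, *Blow-up criteria for the 1D NLS with combined nonlinearities*, arXiv:2602.21040.
12. W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.
13. G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976), 353–372.
14. S. N. Vlasov, V. A. Petrishchev and V. I. Talanov, *Averaged description of wave beams in linear and nonlinear media (the method of moments)*, Radiophys. Quantum Electron. 14 (1971), 1062–1070.
15. W. Walter, *Differential and Integral Inequalities*, Springer, 1970.
16. V. E. Zakharov, *Collapse of Langmuir waves*, Soviet Phys. JETP 35 (1972), 908–914.
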